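\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathfrak K}
\newcommand{\E}{\mathcal E}
\newcommand{\TG}{T_{GCC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Uniform observability for linear waves]{Uniform observability for linear waves
without quantitative unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurent and L\'eautaud proved that, on a closed Riemannian manifold, the observability constant
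of the wave equation is at most $C\exp(\kappa\,\K(T)^{-1})$ as $T$ decreases to the geometric
control time. Here $\K(T)$ is the least integral of the squared observation function along a
geodesic of length $T$. Their proof rests on their quantitative unique continuation theorem for
waves. We give a short proof that uses only first order symbolic calculus, Taylor's formula, and
the fact that an eigenfunction cannot vanish on an open set.

The proof yields the stronger bound $C\exp(\kappa\,\K(T)^{-\delta})$ for every $\delta>0$, and it
needs no assumption on the unique continuation time. We obtain the same bound for equations with
lower order terms that are analytic in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $(M,g)$ be a compact Riemannian manifold without boundary, let $b\in C^\infty(M;\R)$, and put
$\omega=\{b\neq0\}$. We consider solutions of
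\begin{equation}\label{e:KG}
\partial_t^2v-\Delta v+v=0,\qquad (v,\partial_tv)|_{t=0}=(v_0,v_1),
\end{equation}
and the best constant in the observability inequality
\begin{equation}\label{e:obs}
\E_1(v_0,v_1):=\tfrac12\big(\|v_0\|_{H^1}^2+\|v_1\|_{L^2}^2\big)
\le \mathfrak C_{obs}(T)\int_0^T\|bv(t)\|_{H^1}^2\,dt .
\end{equation}
By duality, this constant measures the cost of controlling waves from $\omega$ in time $T$.

Bardos, Lebeau and Rauch \cite{BLR}, after Rauch and Taylor \cite{RT}, showed that
$\mathfrak C_{obs}(T)$ is finite if every geodesic of length $T$ meets $\omega$. Their proof
first gives \eqref{e:obs} up to a lower order remainder, and then removes the remainder by
compactness. The second step gives no information on the constant.

Laurent and L\'eautaud \cite{LL16} made both steps quantitative and bounded the blow-up of
$\mathfrak C_{obs}(T)$ near the minimal time. For high frequencies they follow Dehman and Lebeau
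\cite{DL}, using Egorov's theorem and the sharp G\aa rding inequality. For low frequencies they
invoke the optimal stability estimate for unique continuation of waves \cite{LL19}. That estimate
is the deep part of the argument. It comes from Carleman estimates for operators with partially
analytic coefficients, and its proof takes a long paper of its own.

We show here that no quantitative unique continuation theorem is needed, whether hyperbolic or
elliptic.

\subsection{Main results}
Let $\varphi_t$ be the geodesic flow on $S^*M$ and $\pi:S^*M\to M$ the projection. For a real
continuous function $\beta$ on $M$, set
\[
\K_\beta(T)=\min_{\rho\in S^*M}\int_0^T\beta^2(\pi\varphi_t\rho)\,dt,\qquad \K=\K_b,\qquad
\TG=\TG(\omega)=\inf\{T>0:\K(T)>0\}.
\]
The geometric control condition for $\omega$ says that $\TG<\infty$.

\begin{theorem}[Uniform observation]\label{t:main}
Assume $0<\TG<\infty$. For every $T_1>\TG$ and every $\delta>0$ there are $C,\kappa>0$ such that,
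for all $T\in(\TG,T_1]$ and all solutions of \eqref{e:KG} with $(v_0,v_1)\in H^1\times L^2$,
\begin{equation}\label{e:main}
\E_1(v_0,v_1)\le Ce^{\kappa\K(T)^{-\delta}}\int_0^T\|bv(t)\|_{H^1}^2\,dt .
\end{equation}
\end{theorem}

The uniform observation theorem of Laurent and L\'eautaud \cite[Theorem~1.2]{LL16} is the case
$\delta=1$, under the assumption $T_{UC}:=2\sup_x\dist(x,\omega)<\TG$. That assumption implies
$\TG>0$, so Theorem~\ref{t:main} contains their result. It also covers the case $T_{UC}=\TG>0$,
for instance a proper arc of a circle. The control cost in \cite[Corollary~1.3]{LL16} improves in
the same way, by duality. For a given $\delta$, the proof uses only finitely many derivatives of $b$.

Next consider the equation
\begin{equation}\label{e:gen}
\partial_t^2v-\Delta v+\alpha(t,x)\partial_tv+X(t,x)v+V(t,x)v=0,
\end{equation}
where $\alpha,V$ are complex functions and $X(t,\cdot)$ is a complex vector field on $M$.

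\begin{theorem}\label{t:gen}
Assume $0<\TG<T_1$. Suppose that $\alpha,X,V$ are smooth on $[0,T_1]\times M$ and analytic in
time, that is, they extend to a complex neighborhood of $[0,T_1]$ as bounded holomorphic
functions of $t$. Then the conclusion of Theorem~\ref{t:main} holds for \eqref{e:gen}.
\end{theorem}

This contains the upper bound in \cite[Theorem~1.4]{LL16}. There the integral defining $\K(T)$
carries a positive weight, which changes it only by a bounded factor for $T\le T_1$.

The proof of Theorem~\ref{t:main} contains no argument by contradiction. In the proof of
Theorem~\ref{t:gen}, one constant is obtained by compactness, at a single fixed time. The lower
bound on $\mathfrak C_{obs}$ and the estimates for large potentials in \cite{LL16} are separate
results, which we do not revisit.

\subsection{Idea of the proof and plan of the article}
Write $|v|_s$ for the norm of the Cauchy data in $H^s\times H^{s-1}$. The high-frequency estimate
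has the form
\[
|v|_0\le N\,(\text{observation of }v+|v|_{-1}).
\]
The first idea is to iterate it. Let $w$ be $v$ averaged $m$ times over very short time intervals.
Then the first $m$ time derivatives of $w$ are solutions whose observation is controlled by that
of $v$. Hence $|\partial_t^mw|_0\le N^m|w|_0$, up to observed terms. Taylor's formula now extends
the observation of $w$ to any fixed long time $T_*$, with a relative error $(NT_*)^m/m!$. This is
small once $m$ is a large multiple of $N$. In a long time, observability is easy, because distinct
frequencies decouple. The total cost is $\exp(CN^2)$.

Applied to $b$ itself, this gives only $\exp(C\K(T)^{-A})$ for some large $A$. The second idea is
to replace $b$ by a better function. An integration by parts shows that observing $bv$ also
controls $(\nabla b)v$, with a H\"older loss, and so on up to any order $k$. We may therefore
observe $v$ on the $r$-neighborhood of $\{|b|\ge r^k\}$, with $r\approx\K(T)^{1/2k}$. Every
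geodesic of length $T$ spends a time of order $r$ there, so $N$ becomes a fixed power of $1/r$.
Taking $k$ large gives the theorem. Polynomial losses are thus harmless throughout, which is why
the elementary G\aa rding inequality is enough.

Several ingredients have earlier sources.
\begin{itemize}
\item The iteration quantifies the observation of \cite{BLR} that $\partial_t$ preserves the space
of invisible solutions. The closest quantitative version we know is that of Bourgain, Burq and
Zworski \cite[Appendix~A]{BBZ}, whose constant depends on the individual eigenvalues below the
frequency threshold. Su, Sun and Yuan \cite{SSY} join high and low frequencies for Schr\"odinger
equations by means of an FBI transform.
\item Proposition~\ref{p:HF} is a crude form of the high-frequency estimate of \cite{DL,LL16},
which we reprove by the usual commutator computation. The decoupling in Lemma~\ref{l:long} is
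classical; see \cite{HPT} for precise large time asymptotics.
\item Repeated averaging is the standard device of \cite[Theorem~1.3.5]{Hor}. Passing from $b$ to
its derivatives, with the exponent halved at each step, is analogous to Kohn's treatment of
subelliptic multipliers \cite{Kohn}.
\item Lemma~\ref{l:W} is a linear and quantitative version of the reduction to an ordinary
differential equation by which Hale and Raugel \cite{HR}, and Laurent and Loyola \cite{LLo},
prove analyticity in time.
\end{itemize}

Section~\ref{s:KG} proves Theorem~\ref{t:main}, and Section~\ref{s:gen} proves
Theorem~\ref{t:gen}. Appendix~\ref{s:app} states the classical facts we use. No result of
\cite{LL16} or \cite{LL19} enters the proofs.

\section{The observability constant as $T\to\TG(\omega)^+$}\label{s:KG}

\subsection{Preliminaries}
Let $\Lambda=(1-\Delta)^{1/2}$ and $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$. We write
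$L^2_TH^s=L^2(0,T;H^s(M))$ and $L^2_T=L^2((0,T)\times M)$. For a solution $v$, put
\begin{equation}\label{e:split}
u_\pm=\tfrac12(v\mp i\Lambda^{-1}\partial_tv),\qquad
|v|_s^2=\|u_+(0)\|_{H^s}^2+\|u_-(0)\|_{H^s}^2 .
\end{equation}
Then $v=u_++u_-$ and $|v|_1^2=\E_1(v_0,v_1)$. All solutions below satisfy $|v|_0<\infty$.

For \eqref{e:KG} we have $\partial_tu_\pm=\pm i\Lambda u_\pm$. Thus $\partial_tv$, $\Lambda v$ and
the time translates of $v$ are again solutions, and
\[
|v(\cdot+\tau)|_s=|v|_s,\qquad |\partial_tv|_s=|\Lambda v|_s=|v|_{s+1},\qquad
\|v(t)\|_{H^s}\le\sqrt2\,|v|_s .
\]

Fix $T_1>\TG$, and let $\ell$ be the integer fixed in Appendix~\ref{s:calc}.

\begin{definition}
Let $R\ge1$. A pair $(\beta,T)$, with $\beta\in C^\infty(M;\R)$ and $0<T\le T_1$, is
\emph{$R$-admissible} if $\|\beta\|_{C^\ell}\le R$ and $\K_\beta(T)\ge1/R$.
\end{definition}

The positive constants $C,c$ and the exponent $A\ge1$ may change from line to line. They depend on
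$(M,g)$, $b$, $T_1$ and the equation. They never depend on $v,\beta,R,T$, or on the integer $k$ of
Section~\ref{s:full}. Constants that depend on $k$ are written $C_k$.

\subsection{The high-frequency estimate for the Klein--Gordon equation}

\begin{proposition}\label{p:HF}
If $(\beta,T)$ is $R$-admissible, every solution of \eqref{e:KG} satisfies
\begin{equation}\label{e:HF}
|v|_0\le CR^A\big(\|\beta v\|_{L^2_T}+|v|_{-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $v$ smooth. Write $\simeq$ for equality up to $O(R^A|v|_0|v|_{-1})$. We have
\[
\frac d{dt}(\beta^2\Lambda^{-1}u_+,u_-)
=2i(\beta^2u_+,u_-)+i([\Lambda,\beta^2]\Lambda^{-1}u_+,u_-).
\]
Integrating and using \eqref{e:calc1}, we get $\int_0^T(\beta^2u_+,u_-)\,dt\simeq0$.

Let $H$ be the generator of $\varphi_t$, and set
$q_\pm(t,\rho)=\int_0^{T-t}\beta^2(\pi\varphi_{\mp s}\rho)\,ds$. Then
\[
\partial_tq_\pm\mp Hq_\pm=-\beta^2\circ\pi,\qquad q_\pm(T)=0,\qquad q_\pm(0)\ge1/R,\qquad
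\|q_\pm(t)\|_{C^\ell}\le CR^2 .
\]
By \eqref{e:calc2},
\[
\frac d{dt}(\Op(q_\pm)u_\pm,u_\pm)
=\big((\Op(\partial_tq_\pm)\mp i[\Lambda,\Op(q_\pm)])u_\pm,u_\pm\big)
\simeq-(\beta^2u_\pm,u_\pm).
\]
Hence $\|\beta v\|_{L^2_T}^2\simeq\sum_\pm\big(\Op(q_\pm(0))u_\pm(0),u_\pm(0)\big)$, and
Lemma~\ref{l:garding} gives
\[
\|\beta v\|_{L^2_T}^2\ge\frac1{2R}|v|_0^2-CR^A|v|_0|v|_{-1}.
\]
This implies \eqref{e:HF}.
\end{proof}

For $T\in(\TG,T_1]$, the pair $(b,T)$ is admissible with $R=C/\K(T)$. We apply \eqref{e:HF} to
$\Lambda v$ and use that $[\Lambda,b]$ is bounded on $L^2$. This gives
\begin{equation}\label{e:HF1}
|v|_1\le C\K(T)^{-A}\big(\|bv\|_{L^2_TH^1}+|v|_0\big).
\end{equation}

\subsection{The low-frequency estimate}
We begin with observability in one long time. This is the only place in this section where unique
continuation appears.

\begin{lemma}\label{l:long}
There is $T_*>0$ such that $|v|_0\le C\|bv\|_{L^2_{T_*}}$ for all solutions of \eqref{e:KG}.
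\end{lemma}

\begin{proof}
Apply \eqref{e:HF} to the fixed pair $(b,T_1)$. If $\mu$ is large and $v^\infty$ is a solution
with spectrum in $\{\Lambda>\mu\}$, the remainder $|v^\infty|_{-1}\le|v^\infty|_0/\mu$ can be
absorbed. Adding the resulting inequalities for time translates, we find
$\|bv^\infty\|_{L^2_T}^2\ge cT|v^\infty|_0^2$ whenever $T$ is a multiple of $T_1$.

Fix such a $\mu$. Any solution is a finite sum
\[
v=v^\infty+\sum_{|\tau|\le\mu}e^{i\tau t}\phi_\tau,\qquad \Lambda\phi_\tau=|\tau|\phi_\tau,\qquad
|v|_0^2=|v^\infty|_0^2+\sum_\tau\|\phi_\tau\|_{L^2}^2 .
\]
No nonzero eigenfunction vanishes on $\omega$ (Appendix~\ref{s:uc}). The eigenspaces involved are
finitely many and finite dimensional, so $\|b\phi_\tau\|_{L^2}\ge c\|\phi_\tau\|_{L^2}$.

Now expand $\|bv\|_{L^2_T}^2$. Up to conjugation, each cross term has the form
$\big(b^2\phi_\tau,\int_0^Te^{-i\tau t}\tilde v(t)\,dt\big)$, where $\tilde v$ is another term of
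the sum. The spectrum of $\Lambda$ is discrete, so the time frequencies of $\tilde v$ stay at a
fixed distance from $\tau$. The integral is therefore $O(|v|_0)$ in $L^2$, uniformly in $T$. Thus
$\|bv\|_{L^2_T}^2\ge(cT-C)|v|_0^2$, and we take $T_*$ large.
\end{proof}

The next proposition removes the remainder in \eqref{e:HF}. It takes the place of \cite{LL19}.

\begin{proposition}\label{p:LF}
Let $T\in(\TG,T_1]$ and $R\ge\max(1,2/\TG)$, and assume that $(\beta,T-1/R)$ is $R$-admissible.
Then every solution of \eqref{e:KG} satisfies
\[
|v|_0\le e^{CR^A}D,\qquad\text{where } D:=\|bv\|_{L^2_T}+\|\beta v\|_{L^2_T}.
\]
\end{proposition}

\begin{proof}
Put $T'=T-1/R\ge\TG/2$. By Proposition~\ref{p:HF} there is $N$, with $R\le N\le CR^A$, such that
all solutions $y$ satisfy
\begin{equation}\label{e:N}
|y|_0\le N\big(\|\beta y\|_{L^2_{T'}}+|y|_{-1}\big).
\end{equation}
Let $m\ge1$ be an integer to be chosen. Set $\eps=1/(2N)$, $h=\eps/m$, $L=2/h=4Nm$, and
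\[
w=\mathcal M^mv,\qquad\text{where }\ \mathcal Mv(t)=\frac1h\int_0^hv(t+s)\,ds .
\]

\emph{Step 1: derivatives of $w$.}
We have $\partial_t\mathcal Mv=(v(\cdot+h)-v)/h$. So for $0\le j\le m$, the solution
$\partial_t^jw$ is an integral of translates $v(\cdot+s)$, $0\le s\le\eps$, against a measure of
total variation at most $L^j$. Since $T'+\eps\le T$,
\begin{equation}\label{e:dw}
\|b\,\partial_t^jw\|_{L^2_{T'}}+\|\beta\,\partial_t^jw\|_{L^2_{T'}}\le L^jD,\qquad 0\le j\le m .
\end{equation}
Now \eqref{e:N} with $y=\partial_t^jw$ reads $|w|_j\le N(L^jD+|w|_{j-1})$. We iterate this for
$j=m,\dots,1$ and use $L\ge2N$, which gives
\begin{equation}\label{e:wm}
|w|_m\le N^m|w|_0+2NL^mD .
\end{equation}

\emph{Step 2: Taylor's formula.}
Expand the function $s\mapsto bw(s+\cdot)\in L^2_{T'}$ at $s=0$. Its derivatives at $0$ are bounded
by \eqref{e:dw}, and its $m$-th derivative is bounded everywhere by $C|w|_m$. Using \eqref{e:wm},
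we get for $0\le s\le T_*$
\[
\|bw(s+\cdot)\|_{L^2_{T'}}\le\sum_{j<m}\frac{(LT_*)^j}{j!}D+C\frac{T_*^m}{m!}|w|_m
\le CNe^{LT_*}D+C\frac{(NT_*)^m}{m!}|w|_0 .
\]
A bounded number of intervals $[s,s+T']$ cover $[0,T_*]$. So Lemma~\ref{l:long} and
$m!\ge(m/e)^m$ give
\[
|w|_0\le CNe^{LT_*}D+C\Big(\frac{eNT_*}m\Big)^m|w|_0 ,
\]
with $C$ independent of $m$. Take $m=\lceil C'N\rceil$, with $C'$ so large that the last
coefficient is at most $1/2$. Then $L\le CN^2$, and $|w|_0\le e^{CN^2}D$.

\emph{Step 3: back to $v$.}
Since $w$ is an average of translates of $v$ by at most $\eps$, we have
$|v-w|_{-1}\le\eps|\partial_tv|_{-1}=\eps|v|_0$. By \eqref{e:N},
\[
|v|_0\le N\big(D+|w|_0+\eps|v|_0\big)=N(D+|w|_0)+\tfrac12|v|_0 .
\]
Hence $|v|_0\le e^{CN^2}D$.
\end{proof}

\subsection{The full observability estimate}\label{s:full}
It remains to choose $\beta$. The following lemma does not involve the equation.

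\begin{lemma}\label{l:thick}
Let $k\ge1$ be an integer and $\theta=2^{-k}$. There is $r_k\in(0,1]$ such that, for
$0<r\le r_k$, some $\beta_r\in C^\infty(M;[0,1])$ satisfies $\|\beta_r\|_{C^\ell}\le Cr^{-\ell}$
and has the following properties for all $T\in(\TG,T_1]$.
\begin{enumerate}
\item If $\K(T)\ge T_1r^{2k}$, then $\K_{\beta_r}(T-r/2)\ge r/2$.
\item If $\|v\|_{L^2_TH^1}\le C$, then
$\|bv\|_{L^2_T}+\|\beta_rv\|_{L^2_T}\le C_kr^{-k}\|bv\|_{L^2_T}^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r_k$ smaller than $\TG$ and than the injectivity radius. Let $F=\{|b|\ge r^k\}$, and let
$F'$ be its $2r$-neighborhood. Fix $\psi\in C_c^\infty((-1,1))$ with $\psi\ge0$ and $\psi(0)=1$,
and set
\[
\beta_r(x)=\int_{F'}\psi\big(\dist(x,y)^2/r^2\big)\,dy\ \Big/\int_M\psi\big(\dist(x,y)^2/r^2\big)\,dy .
\]
Then $\|\beta_r\|_{C^\ell}\le Cr^{-\ell}$. Moreover $\beta_r=1$ where $\dist(\cdot,F)\le r$, and
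$\beta_r=0$ where $\dist(\cdot,F)\ge3r$.

(1) On any unit speed geodesic $\gamma$ there is a time $t_0\in[0,T]$ with
$b^2(\gamma(t_0))\ge\K(T)/T\ge r^{2k}$. Thus $\beta_r(\gamma(t))=1$ for $|t-t_0|\le r$. This
interval meets $[0,T-r/2]$ in an interval of length at least $r/2$.

(2) Suppose $\beta_r(x)\ne0$, and choose $x_0\in F$ within distance $3r$ of $x$. Taylor's formula
along a shortest geodesic from $x$ to $x_0$ gives
\[
r^k\le|b(x_0)|\le C_k\sum_{j\le k}|\nabla^jb(x)|+C_kr^{k+1}.
\]
For $r_k$ small the last term is absorbed. Therefore
\begin{equation}\label{e:point}
\beta_r\le C_kr^{-k}\sum_{j\le k}|\nabla^jb|\qquad\text{on }M .
\end{equation}
For a smooth real tensor field $f$ and $u\in H^1(M)$, one integration by parts gives
\[
\int_M|\nabla f|^2|u|^2=-\int_M\big\langle f,\operatorname{div}(|u|^2\nabla f)\big\rangle
\le C\|f\|_{C^2}\,\big\||f|u\big\|_{L^2}\|u\|_{H^1}.
\]
Take $f=\nabla^jb$ and $u=v(t)$, and integrate in time. The numbers
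$a_j=\big\||\nabla^jb|v\big\|_{L^2_T}$ then satisfy $a_{j+1}^2\le C_ka_j$ for $j<k$. Since
$a_0\le C$, we get $a_j\le C_ka_0^\theta$ for all $j\le k$. Together with \eqref{e:point}, this
proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Normalize $|v|_1=1$, and put $\mathcal O=\|bv\|_{L^2_TH^1}$, so that $\mathcal O\le C$. Given $k$, let
\[
r=\min\big\{r_k,\ (\K(T)/T_1)^{1/2k}\big\},\qquad R=C_0r^{-\ell},
\]
where $C_0$ is a large constant. Then $R\ge\max(2/r,2/\TG)$, and $(\beta_r,T-1/R)$ is
$R$-admissible by Lemma~\ref{l:thick}(1). Proposition~\ref{p:LF} and Lemma~\ref{l:thick}(2) give
\[
|v|_0\le e^{CR^A}C_kr^{-k}\mathcal O^\theta .
\]
We insert this in \eqref{e:HF1}. The factors $r^{-k}$ and $\K(T)^{-A}\le Cr^{-2kA}$ are at most
$e^{C_kR}$, so
\[
1\le e^{C_kR^A}\mathcal O^\theta .
\]
Raising to the power $2/\theta$, we obtain $1\le e^{C_kR^A}\mathcal O^2$ with a new $C_k$. Since
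$\K(T)$ is bounded above, $R^A\le C_k\K(T)^{-A\ell/2k}$. Neither $A$ nor $\ell$ depends on $k$, so
the choice $k\ge A\ell/(2\delta)$ proves \eqref{e:main}.
\end{proof}

\section{The observability constant in the general case}\label{s:gen}

We now prove Theorem~\ref{t:gen}. Time translates of solutions of \eqref{e:gen} are no longer
solutions, so we translate the equation as well, by a complex time. Taylor's formula is then
replaced by the two-constants theorem.

\subsection{The high-frequency estimate}
Keep the notation \eqref{e:split}. The vector $U=(u_+,u_-)$ solves
\[
U'=P(t)U,\qquad P(t)=\diag(i\Lambda,-i\Lambda)+E(t).
\]
The entries of the matrix $E$ are linear combinations of $\Lambda^{-1}\alpha\Lambda$,
$\Lambda^{-1}X$ and $\Lambda^{-1}(V-1)$. They are classical operators of order $0$, holomorphic in
$t$ near $[0,T_1]$ (see Appendix~\ref{s:uc}).

Let $\sigma>0$ be small and $\Omega=\{z\in\C:|z|<2\sigma\}$. For $z\in\Omega$ and
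$Y\in H^s(M;\C^2)$, solve
\begin{equation}\label{e:shift}
y'(t)=P(z+t)y(t),\qquad y(0)=Y,\qquad 0\le t\le T_1,
\end{equation}
and put $S(z)Y=y_++y_-$. Since $E$ is bounded on each $H^s$, Picard iteration shows that
$Y\mapsto y$ is bounded from $H^s$ to $C([0,T_1];H^s)$, uniformly and holomorphically in $z$. The
solution $v$ extends slightly beyond $T_1$, and
\begin{equation}\label{e:SU}
S(t)U(t)=v(t+\cdot),\qquad 0\le t\le\sigma .
\end{equation}

\begin{proposition}\label{p:HFgen}
If $\sigma$ is small enough, then for all $R$-admissible $(\beta,T)$, all $z\in\Omega$ and all
$Y\in L^2$,
\[
\Re\big(\beta S(z)Y,\beta S(0)Y\big)_{L^2_T}\ge\frac cR\|Y\|_{L^2}^2-CR^A\|Y\|_{H^{-1}}^2 .
\]
\end{proposition}

\begin{proof}
Take $Y$ smooth. Let $y$ solve \eqref{e:shift}, and let $\tilde y$ solve it with $z=0$. Write
$\simeq$ for equality up to $O(R^A\|Y\|_{L^2}\|Y\|_{H^{-1}})$.

Suppose that $B(t)$, $B'(t)$ and $[\Lambda,B(t)]$ are $O(R^A)$ on $L^2$. Then
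$\frac d{dt}(B\Lambda^{-1}y_\pm,\tilde y_\mp)\simeq\pm2i(By_\pm,\tilde y_\mp)$, and hence
\begin{equation}\label{e:cross}
\int_0^T(By_\pm,\tilde y_\mp)\,dt\simeq0 .
\end{equation}

Let $e_\pm$ be the principal symbols of the diagonal entries of $E$, and put
$f_\pm(t)=e_\pm(z+t)+\overline{e_\pm(t)}$. Define $q_\pm$ by
\[
\partial_tq_\pm\mp Hq_\pm+f_\pm q_\pm=-\beta^2\circ\pi,\qquad q_\pm(T)=0 .
\]
By Appendix~\ref{s:calc}, we have
$\frac d{dt}(\Op(q_\pm)y_\pm,\tilde y_\pm)\simeq-(\beta^2y_\pm,\tilde y_\pm)$, apart from two terms
coming from the off-diagonal entries of $E$. These two terms, and the terms
$(\beta^2y_\pm,\tilde y_\mp)$, are of the type \eqref{e:cross}. Therefore
\[
\big(\beta S(z)Y,\beta S(0)Y\big)_{L^2_T}\simeq\sum_\pm\big(\Op(q_\pm(0))Y_\pm,Y_\pm\big),
\]
where
\[
q_\pm(0,\rho)=\int_0^T\beta^2(\pi\varphi_{\mp t}\rho)
\exp\Big(\int_0^tf_\pm(s,\varphi_{\mp s}\rho)\,ds\Big)dt .
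\]
We have $f_\pm=O(1)$ and $\Im f_\pm=O(\sigma)$. For $\sigma$ small, independently of $\beta$, the
exponential thus has real part at least $c$. So $\Re q_\pm(0)\ge c/R$, and we conclude by
Lemma~\ref{l:garding} and Young's inequality.
\end{proof}

Since $[\Lambda,E]$ is bounded on $L^2$, Duhamel's formula gives
$\|S(0)\Lambda U(0)-\Lambda v\|_{L^2_T}\le C|v|_0$. Taking $z=0$, $\beta=b$ and $Y=\Lambda U(0)$ in
the proposition, we see that \eqref{e:HF1} remains true for \eqref{e:gen}.

From now on $\sigma$ is fixed, with also $\sigma\le\TG/2$ and $T_\sharp:=\TG+\sigma/2\le T_1$.

\subsection{The low-frequency estimate}
In this subsection $T\in(\TG,T_1]$, $R\ge\max(1,2/\sigma)$ and $T'=T-1/R$. We assume that
$(\beta,T')$ is $R$-admissible, and we define $D$ as in Proposition~\ref{p:LF}. A solution with
small $D$ is close to a holomorphic function of time.

\begin{lemma}\label{l:W}
There is a holomorphic function $W:\Omega\to H^{-1}(M;\C^2)$, with $W(0)=U(0)$, such that
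\begin{align*}
\|W\|_{H^{-1}}+\|W'-PW\|_{H^{-2}}&\le e^{CR^A}|v|_0&&\text{on }\Omega,\\
\|W-U\|_{H^{-1}}+\|W'-PW\|_{H^{-2}}&\le e^{CR^A}D&&\text{on }[0,1/R].
\end{align*}
\end{lemma}

\begin{proof}
View $\beta S(z)$ as an operator from $L^2$ to $L^2_{T'}$, and let $G(z)=(\beta S(0))^*\beta S(z)$.
By Proposition~\ref{p:HFgen} there is $N\le CR^A$ such that $G(z)+N\Lambda^{-2}$ has real part at
least $c/R$. It is therefore invertible on $L^2$, with holomorphic inverse of norm at most $CR$. Set
\[
J(z)=\big(G(z)+N\Lambda^{-2}\big)^{-1}N\Lambda^{-2}.
\]
Then $\|J\|_{H^{-1}\to L^2}\le CR^A$, and $1-J=(G+N\Lambda^{-2})^{-1}G$ on $L^2$. So \eqref{e:SU} gives
\begin{equation}\label{e:J}
\|(1-J(t))U(t)\|_{L^2}\le CR^2D,\qquad 0\le t\le1/R .
\end{equation}
The operator $P(z)J(z)$ is holomorphic and \emph{bounded} on $H^{-1}$, with norm at most $CR^A$.
Let $W$ solve the linear ordinary differential equation $W'=PJW$ on $\Omega$, with $W(0)=U(0)$.
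Gronwall's lemma along rays bounds $W$ on $\Omega$. On $[0,1/R]$ we have
\[
(U-W)'=PJ(U-W)+P(1-J)U,
\]
so Gronwall's lemma and \eqref{e:J} bound $U-W$. The two bounds on $W'-PW=P(J-1)W$ follow; for the
second, write $W=U+(W-U)$ and use \eqref{e:J} again.
\end{proof}

\begin{lemma}\label{l:fixed}
Every solution of \eqref{e:gen} satisfies $|v|_0\le C\|bv\|_{L^2_{T_\sharp}}$.
\end{lemma}

\begin{proof}
Suppose not, and take solutions with $|v_n|_0=1$ and $bv_n\to0$ in $L^2_{T_\sharp}$. A subsequence
of the data converges weakly in $L^2$ and strongly in $H^{-1}$. The limit solution $v$ satisfies
$bv=0$ on $(0,T_\sharp)$, and it is nonzero by Proposition~\ref{p:HFgen} with $z=0$.

Apply Lemma~\ref{l:W} to $v$, with $\beta=b$, $T=T_\sharp$ and $R$ large. Here $D=0$, so
$\tilde v=W_++W_-$ is a holomorphic extension of $v|_{[0,1/R]}$ to $\Omega$. By analytic
continuation, $\tilde v$ solves \eqref{e:gen} in complex time, and $b\tilde v=0$. Hence
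$(s,x)\mapsto\tilde v(is,x)$ solves an elliptic equation with smooth coefficients and principal
part $-\partial_s^2-\Delta$. It is smooth and vanishes for $x\in\omega$, so it vanishes identically
(Appendix~\ref{s:uc}). Then $\tilde v=0$, and so $v=0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:LFgen}
If $v$ solves \eqref{e:gen} and $|v|_1=1$, then $|v|_0\le e^{CR^A}D^{c/R}$.
\end{proposition}

\begin{proof}
Consider the holomorphic functions
\[
F_1(z)=W'(z)-P(z)W(z)\in H^{-2},\qquad F_2(z)=bS(z)W(z)\in L^2_{T'}H^{-1}.
\]
By Lemma~\ref{l:W} and \eqref{e:SU}, their norms are at most $e^{CR^A}$ on $\Omega$, and at most
$e^{CR^A}D$ on $[0,1/R]$. By \eqref{e:two}, their norms are at most $\eta:=e^{CR^A}D^{c/R}$ on
$[0,\sigma]$.

Since $(W-U)'=P(W-U)+F_1$ and $W(0)=U(0)$, Duhamel's formula gives $\|W-U\|_{H^{-2}}\le C\eta$ on
$[0,\sigma]$. For $t$ in that interval,
\[
bv(t+\cdot)=F_2(t)+bS(t)(U(t)-W(t))=O(\eta)\quad\text{in }L^2_{T'}H^{-2}.
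\]
We have $T'\ge\TG-\sigma/2\ge\sigma$, so the intervals $[0,T']$ and $[\sigma,\sigma+T']$ cover
$[0,T_\sharp]$. Thus $\|bv\|_{L^2_{T_\sharp}H^{-2}}\le C\eta$. Interpolating with
$\|bv\|_{L^2_{T_\sharp}H^1}\le C$ and using Lemma~\ref{l:fixed}, we get $|v|_0\le C\eta^{1/3}$.
\end{proof}

\subsection{The full observability estimate}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Normalize $|v|_1=1$, and define $\mathcal O,r,R$ as in the proof of Theorem~\ref{t:main}, with
$C_0\ge2/\sigma$. Combining \eqref{e:HF1}, Proposition~\ref{p:LFgen} and Lemma~\ref{l:thick} gives
\[
1\le e^{C_kR^A}\mathcal O^{c\theta/R}.
\]
Hence $1\le e^{C_kR^{A+1}}\mathcal O^2$, and we take $k\ge(A+1)\ell/(2\delta)$.
\end{proof}

\appendix
\section{Classical facts}\label{s:app}

\subsection{Pseudodifferential calculus}\label{s:calc}
Identify $C^\infty(S^*M)$ with the symbols that are homogeneous of degree $0$. Using charts and a
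partition of unity, fix a linear quantization $a\mapsto\Op(a)$, where $\Op(a)$ has order $0$ and
principal symbol $a$. The operator $\Lambda$ is classical of order $1$, with principal symbol
$|\xi|_x$ \cite{Seeley}. The Hamiltonian field of this symbol is $H$.

The rules for products, adjoints and commutators, and the Sobolev bounds, each involve finitely
many seminorms of the symbols \cite[\S18.1]{Hor}. So there is an integer $\ell\ge2$ with the
following property. If $a,a'\in C^\infty(S^*M)$ and $f\in C^\infty(M)$ have $C^{\ell-1}$ norm at
most $1$, then the operators
\begin{equation}\label{e:calc1}
\Op(a),\qquad[\Lambda,\Op(a)],\qquad[\Lambda,f]
\end{equation}
have norm at most $C$ on $L^2$, and the operators
\begin{equation}\label{e:calc2}
\begin{gathered}
f-\Op(f\circ\pi),\qquad i[\Lambda,\Op(a)]-\Op(Ha),\\
\Op(a)^*-\Op(\bar a),\qquad\Op(a)^*\Op(a')-\Op(\bar aa')
\end{gathered}
\end{equation}
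have norm at most $C$ from $H^{-1}$ to $L^2$. In Section~\ref{s:gen} we add to \eqref{e:calc2} the
operators $\Op(a)Q-\Op(ae)$ and $Q^*\Op(a)-\Op(\bar ea)$. Here $Q$ ranges over a bounded family of
classical operators of order $0$, and $e$ is its principal symbol.

\begin{lemma}[G\aa rding inequality]\label{l:garding}
If $\|q\|_{C^\ell}\le CR^2$ and $\Re q\ge c/R$, then
\[
\Re(\Op(q)u,u)\ge\frac c{2R}\|u\|_{L^2}^2-CR^A\|u\|_{L^2}\|u\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
The symbol $a=(\Re q-\frac c{2R})^{1/2}$ satisfies $\|a\|_{C^\ell}\le CR^A$, by the chain rule.
By \eqref{e:calc2},
\[
\Re(\Op(q)u,u)=\|\Op(a)u\|_{L^2}^2+\frac c{2R}\|u\|_{L^2}^2
+O\big(R^A\|u\|_{L^2}\|u\|_{H^{-1}}\big).\qedhere
\]
\end{proof}

\subsection{Unique continuation and the two-constants theorem}\label{s:uc}
We use Aronszajn's theorem in its weak form \cite{Aro}, \cite[\S17.2]{Hor}. Let $y$ be a smooth
complex function on a connected Riemannian manifold, with $|\Delta y|\le C(|\nabla y|+|y|)$
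locally. If $y$ vanishes on a nonempty open set, then $y=0$. This applies on every component of
$M$, since $\TG<\infty$ forces $\omega$ to meet each of them.

The remaining facts are needed only in Section~\ref{s:gen}. Let $F$ be a holomorphic function on
$\Omega$ with values in a Banach space. Assume $\|F\|\le1$ on $\Omega$ and $\|F\|\le d$ on
$[0,\eps]$, where $0<\eps\le\sigma$. Then
\begin{equation}\label{e:two}
\|F(z)\|\le d^{\,c\eps}\qquad\text{for }|z|\le\sigma,
\end{equation}
with $c$ depending only on $\sigma$. This is an instance of the two-constants theorem
\cite[\S4.3]{Ran}. To check it, we may assume $d<1$. Let $g_\Omega$ be the Green function of
$\Omega$, and set $h(z)=C^{-1}\int_0^\eps g_\Omega(z,s)\,ds$, with $C=C(\sigma)$ so large that
$h\le1$. The function $h$ is harmonic off $[0,\eps]$, vanishes on $\partial\Omega$, and is at least
$c\eps$ for $|z|\le\sigma$. The maximum principle gives $\log\|F\|\le h\log d$.

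The same theorem shows that the holomorphic extensions of $\alpha,X,V$ are smooth in $x$, locally
uniformly in $t$. Indeed, after localization in a chart, their Fourier coefficients in $x$ are
bounded on a connected complex neighborhood of $[0,T_1]$ and decay rapidly on $[0,T_1]$. They
therefore decay rapidly on every compact subset of that neighborhood.

\begin{thebibliography}{BBZ13}

\bibitem[Aro57]{Aro} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957),
235--249.

\bibitem[BLR92]{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the
observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30
(1992), 1024--1065.

\bibitem[BBZ13]{BBZ} J.~Bourgain, N.~Burq and M.~Zworski, \emph{Control for Schr\"odinger equations
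on 2-tori: rough potentials}, arXiv:1301.1282.

\bibitem[DL09]{DL} B.~Dehman and G.~Lebeau, \emph{Analysis of the HUM control operator and exact
controllability for semilinear waves in uniform time}, SIAM J. Control Optim. 48 (2009), 521--550.

\bibitem[HR03]{HR} J.~K.~Hale and G.~Raugel, \emph{Regularity, determining modes and Galerkin
methods}, J. Math. Pures Appl. 82 (2003), 1075--1136.

\bibitem[H\"or]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators},
vols.~I and~III, Springer, 1983 and 1985.

\bibitem[HPT16]{HPT} E.~Humbert, Y.~Privat and E.~Tr\'elat, \emph{Observability properties of the
homogeneous wave equation on a closed manifold}, arXiv:1607.01535.

\bibitem[Koh79]{Kohn} J.~J.~Kohn, \emph{Subellipticity of the $\bar\partial$-Neumann problem on
pseudo-convex domains: sufficient conditions}, Acta Math. 142 (1979), 79--122.

\bibitem[LL16]{LL16} C.~Laurent and M.~L\'eautaud, \emph{Uniform observability estimates for linear
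waves}, ESAIM Control Optim. Calc. Var. 22 (2016), 1097--1136; arXiv:1601.05783.

\bibitem[LL19]{LL19} C.~Laurent and M.~L\'eautaud, \emph{Quantitative unique continuation for
operators with partially analytic coefficients. Application to approximate control for waves},
J. Eur. Math. Soc. 21 (2019), 957--1069; arXiv:1506.04254.

\bibitem[LLo24]{LLo} C.~Laurent and C.~Loyola, \emph{Global propagation of analyticity and unique
continuation for semilinear waves}, arXiv:2407.02866.

\bibitem[Ran95]{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge
University Press, 1995.

\bibitem[RT74]{RT} J.~Rauch and M.~Taylor, \emph{Exponential decay of solutions to hyperbolic
equations in bounded domains}, Indiana Univ. Math. J. 24 (1974), 79--86.

\bibitem[See67]{Seeley} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos.
Pure Math. 10 (1967), 288--307.

\bibitem[SSY23]{SSY} P.~Su, C.~Sun and X.~Yuan, \emph{Quantitative observability for
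one-dimensional Schr\"odinger equations with potentials}, arXiv:2309.00963.

\end{thebibliography}

\end{document}
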